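\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\jsd}{join-sem\-i\-dis\-trib\-u\-tive}
\newcommand{\jsdy}{join-sem\-i\-dis\-trib\-u\-tiv\-i\-ty}
\newcommand{\jirr}{join-ir\-re\-duc\-i\-ble}
\newcommand{\mirr}{meet-ir\-re\-duc\-i\-ble}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\Co}{\operatorname{\mathbf{Co}}}
\newcommand{\Cone}{\operatorname{\mathbf{Cone}}}
\newcommand{\Cp}{\operatorname{\mathbf{K}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\J}{J}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\wt}{wt}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\es}{\varnothing}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
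\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}{Problem}

\title{Geometric descriptions of finite lattices by convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that \emph{every} finite lattice~$L$ can be embedded into the lattice of convex subsets of a finite-dimensional vector space, over any ordered field. The convex sets can be taken to be polyhedral cones, and the dimension to be at most $4|L|^4$. This is the analogue, for convexity, of the Pudl\'ak--T\r{u}ma Theorem on partition lattices. It answers a question of Wehrung and Semenova, who settled the lower bounded case.

We also prove that a finite lattice embeds into the lattice of relatively convex subsets of a \emph{finite} set of points if{f} it is \jsd. This solves a problem stated by Adaricheva, Gorbunov, and Tumanov in 2003. The same condition characterizes the finite lattices of compact convex subsets of Hilbert space. The universal theories of these three classes of lattices of convex sets are therefore decidable.
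\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

The convex subsets of a vector space~$V$ over an ordered field~$\FF$ form a lattice~$\Co(V)$, in which the meet is the intersection and the join is the convex hull of the union. Their traces on a subset~$X$ of~$V$, the \emph{relatively convex} subsets of~$X$, form a lattice $\Co(V,X)$. All these lattices are algebraic and atomistic. Hence they have \emph{geometric descriptions} in the sense of Santocanale and Wehrung~\cite{SaWe}, and of the most literal kind, as their points are points of a vector space.

Finite dimension shows in the identities that such lattices satisfy. Huhn~\cite{Huhn} observed that $\Co(\RR^n)$ is $(n+1)$-distributive, and Bergman~\cite{Berg} compared the identities of several lattices of convex sets in~$\RR^n$. Abstract geometric descriptions are the tool with which Huhn's problems on $n$-distributive lattices are solved in~\cite{SaWe}. Much less is known about which lattices can actually be described by convex sets. The main result in that direction is due to Wehrung and Semenova~\cite{WeSe}: \emph{every lattice embeds into some~$\Co(V)$, and every finite lower bounded lattice embeds both into some $\Co(\QQ^n)$ and into some $\Co(\QQ^n,X)$ with~$X$ finite}.

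The first half of that statement is a counterpart of Whitman's theorem~\cite{Whit} that every lattice embeds into a partition lattice. The counterpart of the finite version of Whitman's theorem, due to Pudl\'ak and T\r{u}ma~\cite{PuTu}, was left open in~\cite{WeSe}. We prove it in Theorem~\ref{T:Cones}: \emph{every finite lattice embeds into~$\Co(\FF^n)$ for some~$n$}. The convex sets that we obtain are polyhedral cones, and~$n$ is bounded by a polynomial in the size of the lattice. The proof never divides, so it also embeds every finite lattice into the lattice of submonoids of some~$\ZZ^n$.

For finite~$X$ there is an obstruction, as $\Co(\FF^n,X)$ is then \jsd. Adaricheva, Gorbunov, and Tumanov~\cite[Problem~3]{AGT} asked for a concrete class of finite convex geometries containing all finite \jsd\ lattices as sublattices, and they proposed the lattices $\Co(\RR^n,X)$ as a candidate. Partial results are given in~\cite{WeSe} and in Adaricheva~\cite{Adar04,Adar14}. Two related theorems use other kinds of representation. Kashiwabara, Nakamura, and Okamoto~\cite{KNO} represent every finite convex geometry by points, provided that a fixed extra set is added to each convex hull. Richter and Rogers~\cite{RiRo} represent it by polygons, ordered by containment in convex hulls. We solve the original problem in Theorem~\ref{T:Points}: \emph{a finite lattice embeds into some $\Co(\FF^n,X)$ with~$X$ finite if{f} it is \jsd}.

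Join-semidistributivity is also the only obstruction to embedding a finite lattice into the lattice of compact convex subsets of Hilbert space (Theorem~\ref{T:Compact}). We do not know whether polytopes suffice for this (Problem~\ref{Pb:Polytopes}).

These results determine the universal theories of the corresponding classes of lattices and show that they are decidable (Theorem~\ref{T:Universal}). We also observe that the dimension needed to represent an $n$-distributive lattice is not bounded by any function of~$n$ (Proposition~\ref{P:Dim}).

\section{Basic concepts}\label{S:Basic}

For a finite lattice~$L$ we set $L^-:=L\setminus\set{0}$. We denote by~$\J(L)$ and~$\M(L)$ the sets of all \jirr\ and of all \mirr\ elements of~$L$. A subset~$B$ of a poset is a \emph{lower subset} if $p\leq q\in B$ implies $p\in B$. A lattice is
\begin{itemize}
\item \emph{\jsd} if $x\vee y=x\vee z$ implies $x\vee y=x\vee(y\wedge z)$;
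\item \emph{$n$-distributive} if it satisfies the identity
$x\wedge\bigvee_{i=0}^ny_i=\bigvee_{i=0}^n\bigl(x\wedge\bigvee_{j\neq i}y_j\bigr)$.
\end{itemize}

We write $\conv A$ for the convex hull of~$A$. The join of~$A$ and~$B$ in $\Co(V,X)$ is $X\cap\conv(A\cup B)$. We denote by~$\Cp(\ell^2)$ the sublattice of $\Co(\ell^2)$ that consists of all compact convex subsets of the real Hilbert space~$\ell^2$, the empty set included.

Let~$\FF$ be either an ordered field or the ring~$\ZZ$. A \emph{cone} of an $\FF$-module~$V$ is a subset that contains~$0$ and is closed under addition and under multiplication by non-negative scalars. The cones of~$V$ form a lattice $\Cone(V)$, with meet $A\cap B$ and join $A+B$. If~$\FF$ is a field, then $A+B=\conv(A\cup B)$, so $\Cone(V)$ is a sublattice of~$\Co(V)$. If $\FF=\ZZ$, then the cones are the submonoids. A cone of~$\FF^n$ defined by finitely many linear inequalities is finitely generated, by Minkowski's Theorem for fields and by Gordan's Lemma for~$\ZZ$. Over a field, finitely generated cones are called \emph{polyhedral}.

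\begin{proposition}[folklore]\label{P:Nec}
The lattice $\Cp(\ell^2)$ is \jsd, and so is $\Co(\FF^n,X)$ for every ordered field~$\FF$ and every finite $X\subseteq\FF^n$.
\end{proposition}

\begin{proof}
Suppose that $A\vee B=A\vee C$ in one of these lattices, and set $D:=\conv(A\cup B)=\conv(A\cup C)$. Every extreme point of~$D$ belongs to both $A\cup B$ and $A\cup C$, thus to $A\cup(B\cap C)$. A polytope is the convex hull of its extreme points, and a compact convex set is the closed convex hull of its extreme points. Hence $D=\conv(A\cup(B\cap C))$.
\end{proof}

\section{A cone with a finite lattice parameter}\label{S:Cone}

Throughout Sections~\ref{S:Cone} and~\ref{S:Faces} we fix a finite lattice~$L$, and~$\FF$ denotes either an ordered field or~$\ZZ$. In this section we represent the elements of~$L$ by faces of a cone~$C$, in a way that preserves meets. In the next one we obtain the joins by projecting~$C$ along certain vectors~$z_s$. As these vectors have pairwise disjoint supports, the projection will not spoil the meets.

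\begin{notation}\label{Not:Marks}
Let~$U$ be the free $\FF$-module with basis $([a]\mid a\in L^-)$. For $m\in L$, let~$U_m$ be the submodule spanned by all~$[a]$ with $0<a\leq m$. Thus $U_0=\set{0}$ and $U_a\cap U_b=U_{a\wedge b}$.

A \emph{splitting} is a triple $s=(a_0,a_1,h)$, where $a_0,a_1\in L^-$ and $h=\pm[c]$ for some $c\in L^-$ with $c\leq a_0\vee a_1$.

A \emph{mark} of~$s$ is a triple $(s,i,m)$, where $i\in\set{0,1}$, $m\in L$, and $a_i\nleq m$. We call~$m$ its \emph{level}. The mark is \emph{leading} if~$i$ is the least index such that $a_i\nleq m$. Its \emph{weight} is the element of~$U$ defined by
\[
\wt(s,i,m):=\begin{cases}
2[a_i]-h\,,&\text{if $(s,i,m)$ is leading},\\
2[a_i]\,,&\text{otherwise}.
\end{cases}
\]
We denote by~$\Omega$ the set of all marks of all splittings and by~$\Omega_m$ the set of all marks of level~$m$. Observe that $|\Omega|\leq4|L|^4$. We order~$\FF^\Omega$ componentwise and we set
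\begin{align*}
w_m(x)&:=\sum_{\omega\in\Omega_m}x_\omega\wt(\omega)\,,\quad\text{for all }x\in\FF^\Omega\text{ and }m\in L\,,\\
E&:=\setm{x\in\FF^\Omega}{w_m(x)\equiv w_0(x)\ (\mathrm{mod}\ U_m)\text{ for each }m\in L}\,,\\
C&:=\setm{x\in E}{x\geq0}\,,\\
C_a&:=\setm{x\in C}{w_0(x)\in U_a}\,,\quad\text{for each }a\in L\,.
\end{align*}
Finally, $z_s\in\FF^\Omega$ is the characteristic function of the set of all marks of~$s$.
\end{notation}

The set~$E$ is a submodule of~$\FF^\Omega$, and each~$C_a$ is a finitely generated cone. Furthermore, $C_1=C$ and
\begin{equation}\label{Eq:Cmeet}
C_a\cap C_b=C_{a\wedge b}\,,\quad\text{for all }a,b\in L\,.
\end{equation}
We shall check membership in~$E$ through the following observation, which holds because $U_0=\set{0}$.
\begin{equation}\label{Eq:Test}
\text{If }w_m(x)\equiv u\ (\mathrm{mod}\ U_m)\text{ for each }m\in L\,,\text{ then }x\in E\text{ and }w_0(x)=u\,.
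\end{equation}

\begin{lemma}\label{L:zs}
The vector~$z_s$ belongs to~$E$, for each splitting~$s$.
\end{lemma}

\begin{proof}
Let $s=(a_0,a_1,h)$. By~\eqref{Eq:Test}, it suffices to verify that
\[
w_m(z_s)\equiv2[a_0]+2[a_1]-h\pmod{U_m}\,,\quad\text{for each }m\in L\,.
\]
If $a_0\vee a_1\leq m$, then~$s$ has no mark of level~$m$ and the right hand side belongs to~$U_m$. Otherwise~$s$ has exactly one leading mark of level~$m$, which accounts for the term~$-h$. The term $2[a_i]$ is then either contributed by the mark $(s,i,m)$ or an element of~$U_m$, according to whether $a_i\nleq m$ or $a_i\leq m$.
\end{proof}

\begin{lemma}\label{L:Level}
Let $x\in C$ and $m\in L$. Then $x\in C_m$ if{f} $x$ vanishes on~$\Omega_m$.
\end{lemma}

\begin{proof}
As $x\in E$, the relation $x\in C_m$ is equivalent to $w_m(x)\in U_m$. This holds if~$x$ vanishes on~$\Omega_m$.

For the converse, let $\sigma\colon U\to\FF$ be the linear form that sends~$[a]$ to~$0$ if $a\leq m$ and to~$1$ otherwise. Each $\omega\in\Omega_m$ satisfies $\sigma(\wt(\omega))\geq2-1=1$. Hence, if $w_m(x)\in U_m$, then
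\[
0=\sigma(w_m(x))\geq\sum_{\omega\in\Omega_m}x_\omega\,.
\]
As $x\geq0$, it follows that~$x$ vanishes on~$\Omega_m$.
\end{proof}

\section{From faces to lattices of convex sets}\label{S:Faces}

Denote by~$N$ the submodule of~$E$ spanned by all the~$z_s$ (cf. Lemma~\ref{L:zs}), and by $\pi\colon E\twoheadrightarrow V$ the canonical projection onto $V:=E/N$. We set
\[
\Phi(a):=\pi(C_a)\,,\quad\text{for each }a\in L\,.
\]
By~\eqref{Eq:Cmeet}, the map $\Phi\colon L\to\Cone(V)$ is isotone. By Lemma~\ref{L:Level}, an element of~$C_0$ vanishes on every level, so $\Phi(0)=\set{0}$.

\begin{lemma}\label{L:Meets}
The equality $\Phi(a)\cap\Phi(b)=\Phi(a\wedge b)$ holds for all $a,b\in L$.
\end{lemma}

\begin{proof}
Let $x\in C_a$ and $y\in C_b$ with $\pi(x)=\pi(y)$, and write $x-y=\sum_st_sz_s$. Each mark belongs to exactly one splitting. Hence the componentwise minimum of~$x$ and~$y$ is
\[
x':=x-\sum_s\max\set{t_s,0}\,z_s\,.
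\]
It follows that $x'\in C$ and $\pi(x')=\pi(x)$. As $0\leq x'\leq x$ and $0\leq x'\leq y$, Lemma~\ref{L:Level} yields $x'\in C_a\cap C_b=C_{a\wedge b}$.
\end{proof}

\begin{lemma}\label{L:Joins}
The equality $\Phi(a_0)+\Phi(a_1)=\Phi(a_0\vee a_1)$ holds for all $a_0,a_1\in L$.
\end{lemma}

\begin{proof}
We may assume that~$a_0$ and~$a_1$ are nonzero. Let $x\in C_{a_0\vee a_1}$. We must write~$x$, modulo~$N$, as the sum of an element of~$C_{a_0}$ and an element of~$C_{a_1}$.

Denote by~$S$ the set of all splittings of the form $s=(a_0,a_1,h_s)$. As $w_0(x)$ belongs to $U_{a_0\vee a_1}$, and as both signs are allowed in~$h_s$, there are scalars $\theta_s\geq0$ such that
\begin{equation}\label{Eq:theta}
w_0(x)=\sum_{s\in S}\theta_sh_s\,.
\end{equation}
Set $\theta:=\sum_{s\in S}\theta_s$. We partition~$L$ into the sets
\[
I_0:=\setm{m}{a_0\nleq m}\,,\quad
I_1:=\setm{m}{a_0\leq m\text{ and }a_1\nleq m}\,,\quad
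I_2:=\setm{m}{a_0\vee a_1\leq m}\,.
\]
For $s\in S$, a mark $(s,i,m)$ is leading if{f} $m\in I_i$. By Lemma~\ref{L:Level}, $x$ vanishes on all levels in~$I_2$. Hence $x=x^0+x^1$, where~$x^i$ agrees with~$x$ on the levels in~$I_i$ and vanishes on the other levels. Let~$z^i$ take the value~$\theta_s$ on each mark $(s,i,m)$ with $s\in S$, and the value~$0$ on all other marks. Set $y^i:=x^i+z^i$. Then $y^i\geq0$ and
\[
y^0+y^1=x+\sum_{s\in S}\theta_sz_s\,.
\]
By~\eqref{Eq:Test}, the relation $y^i\in C_{a_i}$ will follow from
\begin{equation}\label{Eq:yi}
w_m(y^i)\equiv2\theta[a_i]\pmod{U_m}\,,\quad\text{for each }m\in L\,.
\end{equation}
We separate cases.
\begin{itemize}
\item[\textbf{Case 1}.] $a_i\leq m$. Then~$y^i$ vanishes on~$\Omega_m$, while $[a_i]\in U_m$.

\item[\textbf{Case 2}.] $a_i\nleq m$ and $m\notin I_i$. Then~$x^i$ vanishes on~$\Omega_m$, and none of the marks $(s,i,m)$ with $s\in S$ is leading. Thus $w_m(y^i)=2\theta[a_i]$.

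\item[\textbf{Case 3}.] $m\in I_i$. Then~$x^i$ agrees with~$x$ on~$\Omega_m$, and all the marks $(s,i,m)$ with $s\in S$ are leading. By~\eqref{Eq:theta}, we get $w_m(y^i)=w_m(x)+2\theta[a_i]-w_0(x)$. As $x\in E$, the difference $w_m(x)-w_0(x)$ belongs to~$U_m$.
\end{itemize}
Hence~\eqref{Eq:yi} holds in every case.
\end{proof}

\begin{lemma}\label{L:Faithful}
The containment $\Phi(c)\subseteq\Phi(a)$ implies that $c\leq a$, for all $a,c\in L$.
\end{lemma}

\begin{proof}
We may assume that $c\neq0$. Consider the splittings $s^+:=(c,c,[c])$ and $s^-:=(c,c,-[c])$. Let~$x$ be the characteristic function of the set of all marks $(s^+,0,m)$ and $(s^-,0,m)$, for $c\nleq m$. These marks are leading, so $w_m(x)=4[c]$ if $c\nleq m$, while $w_m(x)=0$ if $c\leq m$. By~\eqref{Eq:Test}, it follows that $x\in C_c$.

By assumption, there is $y\in C_a$ of the form $x+\sum_st_sz_s$. For each splitting~$s$, the triple $(s,1,0)$ is a mark on which~$x$ vanishes. The value of~$y$ on that mark is~$t_s$, so $t_s\geq0$. Therefore $x\leq y$, and thus, by Lemma~\ref{L:Level}, $x$ vanishes on~$\Omega_a$. By the definition of~$x$, this means that $c\leq a$.
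\end{proof}

\begin{theorem}\label{T:Cones}
Let~$L$ be a finite lattice and let~$\FF$ be either an ordered field or~$\ZZ$. Then there are $n\leq4|L|^4$ and a $0,1$-lattice embedding from~$L$ into $\Cone(\FF^n)$ whose values are finitely generated cones. In particular,
\begin{enumerate}
\item for every ordered field~$\FF$, the lattice~$L$ is isomorphic to a sublattice of $\Co(\FF^n)$ that consists of polyhedral cones;
\item the lattice~$L$ is isomorphic to a lattice of finitely generated submonoids of some~$\ZZ^n$.
\end{enumerate}
\end{theorem}

\begin{proof}
The~$z_s$ are the characteristic functions of the blocks of a partition of~$\Omega$, so the module $\FF^\Omega/N$ is free. Hence its submodule~$V$ is free, of rank at most~$|\Omega|$. By Lemmas~\ref{L:Meets}--\ref{L:Faithful}, $\Phi$ is a lattice embedding into $\Cone(V)$. Its values are images of finitely generated cones, and $\Phi(0)=\set{0}$. Finally, for each $x\in E$, the vector $x+t\sum_sz_s$ belongs to~$C$ for large enough~$t$. Hence $\Phi(1)=V$.
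\end{proof}

\section{Rankings in join-semidistributive lattices}\label{S:Rank}

From now on~$\FF$ is an ordered field. In Sections~\ref{S:Rank}--\ref{S:Compact}, outside the statements of the theorems, $L$ denotes a nontrivial finite \jsd\ lattice. We set $J:=\J(L)$, $k:=|J|$, and $J_a:=\setm{p\in J}{p\leq a}$ for each $a\in L$.

\begin{definition}\label{D:Rank}
A \emph{full cover} of an element $p\in J$ is a lower subset~$B$ of~$J$ such that $p\notin B$ and $p\leq\bigvee B$. We say that
\begin{itemize}
\item[---] a bijection $r\colon J\to\set{1,\dots,k}$ is a \emph{ranking} if every full cover of any $p\in J$ contains an element~$q$ with $r(q)>r(p)$;
\item[---] a map $u\colon J\to\ZZ$ is \emph{subharmonic} if $|B|\cdot u(p)\leq\sum_{q\in B}u(q)$ for each $p\in J$ and each full cover~$B$ of~$p$.
\end{itemize}
\end{definition}

Full covers are nonempty. They determine the joins of~$L$, because
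\begin{equation}\label{Eq:Full}
\text{if }p\in J_{a\vee b}\setminus(J_a\cup J_b)\,,\text{ then }J_a\cup J_b\text{ is a full cover of }p\,.
\end{equation}
Rankings play the role of the shelling orders of a convex geometry. The next lemma is close to the result, proved in~\cite[Theorem~1.11]{AGT}, that~$L$ embeds into a finite atomistic convex geometry.

\begin{lemma}\label{L:Rank}
The following statements hold.
\begin{enumerate}
\item For each $m\in L$, some ranking lists all elements of~$J_m$ before all other elements of~$J$.
\item For each $j\in J$, some ranking lists~$j$ first.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Let $0=c_0<c_1<\cdots<c_l=1$ be a maximal chain of~$L$ that contains~$m$, and set $D_i:=J_{c_i}\setminus J_{c_{i-1}}$ for $1\leq i\leq l$. Every $p\in D_i$ satisfies $c_{i-1}\vee p=c_i$. By \jsdy, so does $d_i:=\bigwedge D_i$. In particular, $d_i\nleq c_{i-1}$, so~$d_i$ lies above some element of~$D_i$. Hence~$d_i$ is the least element of~$D_i$.

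List the sets $D_1,\dots,D_l$ in that order, with~$d_i$ last within~$D_i$. Then~$J_m$ is an initial segment of the list. Let~$B$ be a full cover of an element $p\in D_i$. As $p\nleq c_{i-1}$, the set~$B$ meets some~$D_{i'}$ with $i'\geq i$. As~$B$ is a lower subset, it contains~$d_{i'}$. As $p\notin B$, the element~$d_{i'}$ is distinct from~$p$, so it comes after~$p$. Hence our list is a ranking.

(2). Apply~(1) to $m:=j$ and then move~$j$ to the front of the list. Let~$B$ be a full cover of~$p$. If $p=j$, then every element of~$B$ now comes after~$p$. Otherwise, pick $q\in B$ that came after~$p$ in the original list. It suffices to prove that $q\neq j$. If $p<j$, then $j\notin B$, because~$B$ is a lower subset and $p\notin B$. If $p\nleq j$, then~$j$ came before~$p$.
\end{proof}

\begin{lemma}\label{L:Subharm}
There are subharmonic maps~$u_m$, for $m\in L$, and~$v_j$, for $j\in J$, such that
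\begin{enumerate}
\item $u_m(p)=0$ if $p\leq m$, and $1\leq u_m(p)\leq k^k$ otherwise;
\item $v_j(j)=-1$, and $v_j(p)>0$ if $p\neq j$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts, let~$B$ be a full cover of an element~$p$.

(1). Let~$r$ be given by Lemma~\ref{L:Rank}(1). Set $u_m(q):=0$ if $q\leq m$, and $u_m(q):=k^{r(q)}$ otherwise. The required inequality is trivial if $p\leq m$. If $p\nleq m$, then an element $q\in B$ with $r(q)>r(p)$ satisfies $q\nleq m$, so $u_m(q)\geq k\cdot u_m(p)\geq|B|\cdot u_m(p)$.

(2). Let~$r$ be given by Lemma~\ref{L:Rank}(2). Set $v_j(j):=-1$, and $v_j(q):=(2k)^{r(q)}$ for $q\neq j$. The required inequality is trivial if $p=j$. If $p\neq j$, then an element $q\in B$ with $r(q)>r(p)$ is distinct from~$j$. Hence the sum of~$v_j$ over~$B$ is at least $2k\cdot v_j(p)-1\geq|B|\cdot v_j(p)$.
\end{proof}

\section{From rankings to finite sets of points}\label{S:Points}

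Denote by~$\Gamma$ the set of all pairs $(j,m)\in J\times\M(L)$ such that $j\nleq m$. To each $p\in J$ we attach the box
\[
Q_p:=\prod_{(j,m)\in\Gamma}[-v_j(p),u_m(p)]\subseteq\FF^\Gamma\,.
\]
By Lemma~\ref{L:Subharm}, none of these intervals is empty. Denote by~$X_p$ the set of all vertices of~$Q_p$. It is a finite subset of~$\ZZ^\Gamma$ with convex hull~$Q_p$.

\begin{lemma}\label{L:Boxes}
The following statements hold, for each $p\in J$.
\begin{enumerate}
\item If~$B$ is a full cover of~$p$, then $Q_p\subseteq\conv\bigcup_{q\in B}Q_q$.
\item If $a\in L$ and $p\nleq a$, then~$Q_p$ is disjoint from $\conv\bigcup_{q\in J_a}Q_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). The Minkowski average $|B|^{-1}\sum_{q\in B}Q_q$ is contained in $\conv\bigcup_{q\in B}Q_q$. It is a box, whose side of index $(j,m)$ is the interval
\[
\Bigl[-\frac1{|B|}\sum_{q\in B}v_j(q)\,,\ \frac1{|B|}\sum_{q\in B}u_m(q)\Bigr]\,.
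\]
As~$v_j$ and~$u_m$ are subharmonic, this interval contains $[-v_j(p),u_m(p)]$.

(2). Pick $m\in\M(L)$ with $a\leq m$ and $p\nleq m$. The coordinate of index $(p,m)$ is at least $-v_p(p)=1$ on~$Q_p$. It is at most $u_m(q)=0$ on~$Q_q$, for each $q\in J_a$.
\end{proof}

\begin{theorem}\label{T:Points}
Let~$\FF$ be an ordered field. A finite lattice~$L$ embeds into $\Co(\FF^n,X)$, for some~$n$ and some finite~$X$, if{f} it is \jsd. In that case, one can take $n\leq|\J(L)|\cdot|\M(L)|$, $X\subseteq\ZZ^n$, and the embedding $0,1$-preserving.
\end{theorem}

\begin{proof}
The condition is necessary by Proposition~\ref{P:Nec}. Conversely, let~$L$ be \jsd\ and, without loss of generality, nontrivial. Set
\[
X:=\bigcup_{p\in J}X_p\quad\text{and}\quad\varphi(a):=\bigcup_{p\in J_a}X_p\,,\quad\text{for each }a\in L\,.
\]
By Lemma~\ref{L:Boxes}(2), the conditions $x\in\conv\varphi(a)$, $x\in\varphi(a)$, and $p\leq a$ are equivalent, whenever $x\in X_p$. It follows that~$\varphi(a)$ is relatively convex in~$X$, and that~$\varphi$ is one-to-one and preserves meets. Clearly $\varphi(0)=\es$ and $\varphi(1)=X$.

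Now let $p\in J_{a\vee b}$. Either $p\in J_a\cup J_b$, or else $J_a\cup J_b$ is a full cover of~$p$ by~\eqref{Eq:Full} and Lemma~\ref{L:Boxes}(1) applies. In both cases $X_p\subseteq\conv(\varphi(a)\cup\varphi(b))$. Hence~$\varphi$ preserves joins.
\end{proof}

The lattice of closed sets of a finite convex geometry is \jsd\ (cf.~\cite{AGT}). We thus also obtain the solution of the problem in the form studied in~\cite{Adar14}.

\begin{corollary}\label{C:Points}
The lattice of closed sets of every finite convex geometry embeds into $\Co(\RR^n,X)$, for some~$n$ and some finite~$X$.
\end{corollary}

\section{Compact convex sets}\label{S:Compact}

The polytopes $\conv\varphi(a)$ and $\conv\varphi(b)$ of Section~\ref{S:Points} may overlap outside $\conv\varphi(a\wedge b)$. In order to turn meets into true intersections of compact sets, we use a tree of iterated covers. Such trees, and the idea of passing to a common contraction of two vectors, come from~\cite{WeSe}. What we add is a uniform estimate, which survives the passage to closures.

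Let~$T$ be the set of all finite sequences $x=(p_0,B_1,p_1,\dots,B_l,p_l)$, where $p_0\in J$, each~$B_i$ is a full cover of~$p_{i-1}$, and $p_i\in B_i$. We call $\lambda(x):=p_l$ the \emph{label} of~$x$, and we say that~$x$ is a \emph{root} if $l=0$. Denote by $(\delta_x\mid x\in T)$ the canonical basis of~$\ell^1(T)$. For each pair $s=(x,B)$, where~$B$ is a full cover of~$\lambda(x)$, we set
\[
d_s:=\delta_x-\frac1{|B|}\sum_{q\in B}\delta_{(x,B,q)}\,.
\]
Let~$D$ be the linear span of the~$d_s$. Denote by~$R_a$ the set of all finitely supported non-negative vectors whose support has all its labels in~$J_a$, and by~$P_a$ the set of all elements of~$R_a$ with coordinate sum~$1$. Set $K:=k^k$ and $\kappa:=3K+1$.

\begin{lemma}\label{L:Estimate}
Let $f\in R_a$, $f'\in R_b$, and $\eps>\dist(f-f',D)$. Then there exists $g\in f+D$ such that $\dist(g,R_{a\wedge b})\leq\kappa\eps$ and $g(x)\geq f(x)$ for each root~$x$.
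\end{lemma}

\begin{proof}
Write $f'-f=\sum_st_sd_s+e$, with the sum finite and $\|e\|<\eps$. Denoting positive and negative parts by the superscripts~$+$ and~$-$, we set
\begin{equation}\label{Eq:g}
g:=f+\sum_st_s^+d_s=f'-e+\sum_st_s^-d_s\,.
\end{equation}
For each $x\in T$ there is at most one~$s$ with $d_s(x)<0$, and there is none if~$x$ is a root. If there is none, or if $t_s\leq0$, then the first expression in~\eqref{Eq:g} yields $g(x)\geq f(x)\geq0$. Otherwise the second expression yields $g(x)\geq-|e(x)|$. Hence $\|g^-\|\leq\eps$.

For $m\in L$, the linear form $\mu_m(y):=\sum_{x\in T}u_m(\lambda(x))\,y(x)$ has norm at most~$K$ and vanishes on~$R_m$. As~$u_m$ is subharmonic, $\mu_m(d_s)\leq0$ for each~$s$. Hence~\eqref{Eq:g} yields $\mu_a(g)\leq0$ and $\mu_b(g)\leq K\eps$, and thus
\[
\mu_a(g^+)\leq K\eps\quad\text{and}\quad\mu_b(g^+)\leq2K\eps\,.
\]
As $u_m\geq1$ outside~$J_m$, the sum of the values of~$g^+$ on the elements with label outside~$J_{a\wedge b}$ is at most $3K\eps$. Deleting these values from~$g^+$ leaves an element of $R_{a\wedge b}$ within distance $\kappa\eps$ of~$g$.
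\end{proof}

Let~$Y$ be the quotient of~$\ell^1(T)$ by the closure of~$D$. We identify each~$P_a$ with its image in~$Y$, and we denote by~$\Psi(a)$ its weak-$*$ closure in the bidual~$Y^{**}$. This is a weak-$*$ compact convex set.

\begin{lemma}\label{L:Bidual}
The map~$\Psi$ is a lattice embedding from~$L$ into $\Co(Y^{**})$.
\end{lemma}

\begin{proof}
The set $\conv(\Psi(a)\cup\Psi(b))$ is compact. By~\eqref{Eq:Full}, it contains the image of~$\delta_x$ whenever $\lambda(x)\leq a\vee b$. Hence~$\Psi$ preserves joins.

Let $v\in\Psi(a)\cap\Psi(b)$ and let~$W$ be a closed convex weak-$*$ neighborhood of~$v$. The convex set $(P_a\cap W)-(P_b\cap W)$ has~$0$ in its weak closure in~$Y$, thus in its norm closure. By Lemma~\ref{L:Estimate}, there are elements of $P_a\cap W$ arbitrarily close, in the norm of~$Y$, to the image of $R_{a\wedge b}$. The coordinate sum is a continuous linear form on~$Y$, so they are also arbitrarily close to $P_{a\wedge b}$. By compactness, $W$ meets $\Psi(a\wedge b)$. As~$W$ is arbitrary, $v\in\Psi(a\wedge b)$. Hence~$\Psi$ preserves meets.

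Finally, let $p\in J$ with $p\nleq a$, and suppose that the image of $f:=\delta_{(p)}$ belongs to~$\Psi(a)$. Then it belongs to the norm closure of~$P_a$ in~$Y$. Lemma~\ref{L:Estimate} yields vectors~$g$, arbitrarily close to $R_{p\wedge a}$, whose value at the root~$(p)$ is at least~$1$. This is impossible, as every element of $R_{p\wedge a}$ vanishes at that root. Hence~$\Psi$ is one-to-one.
\end{proof}

\begin{theorem}\label{T:Compact}
A finite lattice embeds into the lattice $\Cp(\ell^2)$ of all compact convex subsets of Hilbert space if{f} it is \jsd.
\end{theorem}

\begin{proof}
By Proposition~\ref{P:Nec}, it suffices to transfer the embedding of Lemma~\ref{L:Bidual} to~$\ell^2$. We construct finite subsets $G_1\subseteq G_2\subseteq\cdots$ of the unit ball of~$Y^*$. We denote by $\rho_n\colon Y^{**}\to\RR^{G_n}$ the evaluation map, and we endow~$\RR^{G_n}$ with the supremum norm.

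By the Hahn--Banach Theorem, we may choose~$G_1$ in such a way that $\rho_1\Psi(b)\not\subseteq\rho_1\Psi(a)$ whenever $b\nleq a$. Suppose that~$G_n$ is given. For all $a,b\in L$, the set
\[
Z_{a,b}:=\bigl\{(v,v')\in\Psi(a)\times\Psi(b)\mid\|\rho_n(v-v'')\|\geq1/n\text{ for each }v''\in\Psi(a\wedge b)\bigr\}
\]
is compact, and it misses the diagonal by Lemma~\ref{L:Bidual}. Hence there is a finite $G_{n+1}\supseteq G_n$ such that $\rho_{n+1}(v)\neq\rho_{n+1}(v')$ for all $a,b\in L$ and all $(v,v')\in Z_{a,b}$.

Enumerate $\bigcup_nG_n$ as $(\gamma_i\mid i\geq1)$ and set $\rho(v):=(2^{-i}v(\gamma_i)\mid i\geq1)$. The linear map $\rho\colon Y^{**}\to\ell^2$ is continuous on~$\Psi(1)$. Thus $a\mapsto\rho\Psi(a)$ is a join-homomorphism from~$L$ to $\Cp(\ell^2)$, and it is one-to-one by the choice of~$G_1$.

Now let $v\in\Psi(a)$ and $v'\in\Psi(b)$ with $\rho(v)=\rho(v')$. By construction, for each~$n$ there is $v_n\in\Psi(a\wedge b)$ with $\|\rho_n(v-v_n)\|<1/n$. Any cluster point~$v''$ of the~$v_n$ belongs to $\Psi(a\wedge b)$ and satisfies $\rho(v'')=\rho(v)$. Hence meets are preserved as well.
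\end{proof}

\section{Universal sentences and $n$-distributivity}\label{S:Universal}

The following lemma is known (cf. McKinsey~\cite{McKi} for lattices, and~\cite{AGT} for \jsd\ lattices). We include its short proof.

\begin{lemma}\label{L:FEP}
Every nonempty finite subset~$P$ of a lattice~$L$ is contained in a subset~$L'$ of~$L$, with at most $2^{2^{|P|}}$ elements, which is a lattice under the induced order and in which any two elements of~$P$ have the same join and the same meet as in~$L$. If~$L$ is \jsd, then so is~$L'$.
\end{lemma}

\begin{proof}
Let~$S$ be the closure of~$P$ under binary meets, and let~$L'$ be the closure of~$S$ under binary joins. Only the last statement needs a proof. We use the result of J\'onsson and Kiefer~\cite{JoKi} that in a \jsd\ lattice, $w=\bigvee_ia_i=\bigvee_jb_j$ (finite nonempty joins) implies that $w=\bigvee_{i,j}(a_i\wedge b_j)$.

Suppose that $w=x\vee y=x\vee z$ in~$L'$. Let the~$a_i$ be the elements of~$S$ below~$x$ or~$y$, and let the~$b_j$ be those below~$x$ or~$z$. Each $a_i\wedge b_j$ belongs to~$S$, and it lies either below~$x$ or below both~$y$ and~$z$. Hence~$w$ is the join of~$x$ with the meet of~$y$ and~$z$ in~$L'$.
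\end{proof}

\begin{theorem}\label{T:Universal}
Let~$\FF$ be an ordered field and let~$\sigma$ be a universal sentence in the language $(\vee,\wedge)$.
\begin{enumerate}
\item The sentence~$\sigma$ holds in $\Co(\FF^n)$ for all~$n$ if{f} it holds in all lattices.
\item The sentence~$\sigma$ holds in $\Co(\FF^n,X)$ for all~$n$ and all finite~$X$ if{f} it holds in $\Cp(\ell^2)$, if{f} it holds in all \jsd\ lattices.
\end{enumerate}
Both properties of~$\sigma$ are decidable.
\end{theorem}

\begin{proof}
Suppose that~$\sigma$ fails in a lattice (resp., in a \jsd\ lattice) under some assignment. Apply Lemma~\ref{L:FEP} to the set of values of all terms and subterms that occur in~$\sigma$. We obtain that~$\sigma$ fails in a finite lattice (resp., in a finite \jsd\ lattice) whose size is bounded by a computable function of~$\sigma$. Now apply Theorems~\ref{T:Cones}, \ref{T:Points}, and~\ref{T:Compact}, together with Proposition~\ref{P:Nec}.
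\end{proof}

By Carath\'eodory's Theorem, every lattice $\Co(\FF^n,X)$ is $(n+1)$-distributive. Hence the dimension cannot be fixed in Theorems~\ref{T:Cones} and~\ref{T:Points}. It cannot be fixed even for $2$-distributive lattices.

\begin{proposition}\label{P:Dim}
For each positive integer~$d$, there is a finite $2$-distributive \jsd\ lattice, with $2d+1$ \jirr\ elements, that embeds into no $\Co(\FF^n,X)$ with $n<d$ and $X\subseteq\FF^n$.
\end{proposition}

\begin{proof}
Let $(e_1,\dots,e_d)$ be the canonical basis of~$\QQ^d$, and set
\[
L:=\Co(\QQ^d,\set{0,\pm e_1,\dots,\pm e_d})\,.
\]
A set belongs to~$L$ if{f} it contains~$0$ whenever it contains a pair $\set{e_i,-e_i}$. Hence an atom lying below a join lies below the join of two of the joinands, and so~$L$ is $2$-distributive.

Let $\varphi\colon L\hookrightarrow\Co(\FF^n,X)$ and pick $x\in\varphi(\set{0})\setminus\varphi(\es)$. Then
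\begin{equation}\label{Eq:Avoid}
x\notin\conv\varphi(A)\,,\quad\text{for each }A\in L\text{ such that }0\notin A\,.
\end{equation}
As $\set{0}\leq\set{e_i}\vee\set{-e_i}$, there are a vector~$y_i$ and a scalar $\tau_i>0$ such that $x+y_i\in\conv\varphi(\set{e_i})$ and $x-\tau_iy_i\in\conv\varphi(\set{-e_i})$. A nontrivial linear relation $\sum_i\alpha_iy_i=0$ would contradict~\eqref{Eq:Avoid} for the set $A:=\setm{e_i}{\alpha_i>0}\cup\setm{-e_i}{\alpha_i<0}$. Hence the~$y_i$ are linearly independent, and so $n\geq d$.
\end{proof}

\section{Discussion}\label{S:Discussion}

\subsection{Partitions, subspaces, and cones}
One might hope to deduce Theorem~\ref{T:Cones} from the Pudl\'ak--T\r{u}ma Theorem, by sending a partition to the span of the vectors $e_i-e_j$ with~$i$ and~$j$ in the same block. This map preserves joins but not meets. For instance, the partitions $12|34$ and $13|24$ have a trivial meet, while both spans contain $e_1-e_2-e_3+e_4$. Indeed, no construction by subspaces can work, as subspace lattices are modular.

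Passing from subspaces to cones thus removes every restriction on finite sublattices. It also changes the status of the word problem. The results of Hutchinson~\cite{Hutc} and Lipshitz~\cite{Lips} show that word problems for finitely presented lattices of subspaces are unsolvable, in contrast with Theorem~\ref{T:Universal}.

\subsection{Open problems}
Theorem~\ref{T:Cones} gives true intersections in finite dimension, but with unbounded sets. Theorem~\ref{T:Compact} gives true intersections of compact sets, but in infinite dimension. We have not been able to obtain both features at once.

\begin{problem}\label{Pb:Polytopes}
Does every finite \jsd\ lattice embed into the lattice of all convex polytopes of some~$\RR^n$?
\end{problem}

A positive answer would imply the embedding statements of both Theorem~\ref{T:Points} (for $\FF=\RR$) and Theorem~\ref{T:Compact}. The argument of Proposition~\ref{P:Nec} does not apply to sets that are not closed, which suggests our next question.

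\begin{problem}\label{Pb:Bounded}
Does every finite lattice embed into the lattice of all bounded convex subsets of some~$\RR^n$?
\end{problem}

It is proved in~\cite{SaWe} that an $n$-distributive lattice has an $n$-distributive extension with a geometric description. Our last problem asks for a convex version of this result. By Proposition~\ref{P:Dim}, the dimension~$d$ would have to depend on the lattice.

\begin{problem}\label{Pb:ndistr}
Let $n\geq2$. Does every finite, $n$-distributive, \jsd\ lattice embed into an $n$-distributive lattice of the form $\Co(\RR^d,X)$ with~$X$ finite?
\end{problem}

\end{document}
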